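\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,parskip,xcolor}
\usepackage[nobreak=true]{mdframed}
\usepackage[colorlinks,linkcolor=red!70!black,citecolor=green!45!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcounter{algo}
\newenvironment{algo}[1]{\par\medskip\refstepcounter{algo}%
\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20,innertopmargin=8pt,innerbottommargin=8pt]
\noindent\textbf{Algorithm~\thealgo: #1}\par\smallskip}{\end{mdframed}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\opt}{\textup{\textsc{Opt}}}
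\newcommand{\alg}{\textup{\textsc{Alg}}}
\newcommand{\rest}{\mathsf{rest}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Trading Prophets with Initial Capital and a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textit{``By a small sample we may judge of the whole piece.''} -- Proverb
\end{quote}

\begin{abstract}
Azar et al.\ [SOSA 2026] proved that a trader who starts with one share, and who knows the distribution of every day's price, can earn a third of the expected profit of a prophet. Aggarwal et al.\ recently extended this optimal bound to arbitrary transaction costs.

We show that a single sample from each distribution suffices for the competitive ratio $3$, with arbitrary transaction costs. For a trader who starts with $B_0$ shares and trades one at a time, we obtain the ratio $1+O(1/\sqrt{B_0})$, again from a single sample. This matches the known lower bound and improves on the ratio $1+O(\sqrt{\log B_0/B_0})$ previously obtained with full knowledge of the distributions. Finally, for portfolios of several stocks under a downward-closed constraint with fractional covering number $d$, we show that the optimal ratio is $d+2$ without transaction costs, and $3d$ in the worst case with them. A single sample attains both.
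\end{abstract}

\section{Introduction}

How much does a trader need to know about the market?

In the \emph{trading prophets} problem of Correa et al.\ \cite{CCD23}, independent random prices for a stock are revealed one day at a time. A trader with room for one share buys and sells online, and is compared with a prophet who sees all the prices in advance. If the distributions change from day to day, a trader who starts empty-handed has no bounded competitive ratio. Azar, Buchbinder, Levin and Vardi \cite{ABLV26} showed that one initial share changes the picture: the optimal ratio becomes $3$, or $2$ if all prices have the same mean. They asked whether a constant ratio survives transaction costs. Aggarwal, Gupta, Wang and Zhao showed that it does, first with ratio $22$ \cite{AGWZ26a} and then with ratio $3$ \cite{AGWZ26b}.

These algorithms rely on exact information. The first compares today's price with tomorrow's mean, and the others solve a linear program built from the distributions. Such information is hard to learn, since a mean can be dominated by an event too rare to appear in any sample. Errors are also costly. Profit is a difference between revenue and expenses, both of which may be far larger than the profit itself, so buying slightly too often can erase it. We therefore ask:
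\begin{quote}
\emph{Can a trader who has seen just one sample of each day's prices match the best guarantee of a trader who knows their distributions?}
\end{quote}

\subsection{Our Results}

The answer is yes. We allow each day to bring an arbitrary \emph{quote} $X_t=(b_t,s_t)$, consisting of a price for buying and a price for selling. This covers the additive and multiplicative transaction costs of \cite{ABLV26}. Our algorithm stores one sequence of quotes, and consults the prophet's strategy for that sequence.

\begin{algo}{Copy and Rest}\label{alg:copy}
Let $Z=(Z_1,\dots,Z_T)$ be the sequence of samples. With probability $1/3$ each, start resting with the share, awake with the share, or awake without it. On day $t=1,\dots,T$:
\begin{itemize}
\item If resting, ignore the day, and be awake tomorrow.
\item If awake, overwrite $Z_t$ with the real quote $X_t$. If the prophet for $Z$ now enters day $t$ with the same holding as the algorithm, copy the prophet's action on day $t$ (buy, sell or pass), and rest tomorrow. Otherwise pass and stay awake.
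\end{itemize}
\end{algo}

\begin{theorem}\label{thm:unit}
Algorithm~\ref{alg:copy} uses one sample from each distribution and is $3$-competitive for the trading prophets problem with arbitrary quotes.
\end{theorem}

There is no additive loss. The ratio is optimal, since $3$ cannot be beaten even with known distributions and no transaction costs \cite[Theorem 1.1]{ABLV26}.

\paragraph{Adding more capital.}
In the model of \cite{AGWZ26a}, the trader starts with $B_0$ shares, can store $B\ge B_0$, and trades at most one per day. With known distributions, the best previous ratio is $1+O(\sqrt{\log B_0/B_0})$ \cite[Theorem 1.2]{AGWZ26b}. No algorithm beats $1+\Omega(1/\sqrt{B_0})$, even for known i.i.d.\ quotes \cite{AGWZ26a}. We close this gap, and do so with one sample.

\begin{theorem}\label{thm:large}
For all $1\le B_0\le B$ and arbitrary quotes, there is a single-sample algorithm with competitive ratio $1+O(1/\sqrt{B_0})$. It satisfies $\E[\alg]\ge(1-10/\sqrt{B_0})\cdot\E[\opt]$.
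\end{theorem}

\paragraph{Adding more stocks.}
Azar et al.\ also asked for an extension to the portfolios of Rajput, Chiplunkar and Vaish \cite{RCV25}. Suppose the set of stocks held must belong to a downward-closed family $\cF$, and the initial capital is a free choice of one such set. The \emph{fractional covering number} $d$ is the least total weight that can be placed on the sets of $\cF$ so that every stock is covered with weight at least one. For a matroid it is the density $\max_{A\neq\emptyset}|A|/\operatorname{rank}(A)$, and for a single stock it is $1$.

\begin{theorem}\label{thm:multi}
Let $\cF$ be a downward-closed family with fractional covering number $d$.
\begin{enumerate}[label=(\alph*)]
\item Without transaction costs there is a $(d+2)$-competitive single-sample algorithm, and a $(d+1)$-competitive one if the mean price vector is the same on all days. For every $\cF$, both ratios are optimal even for known distributions.
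\item For arbitrary quotes there is a $3d$-competitive single-sample algorithm. For every rational $d\ge1$, no smaller ratio holds for all families with this value of $d$, even for known distributions and a fixed additive transaction cost.
\end{enumerate}
\end{theorem}

For one stock, part (a) gives both ratios in the main theorem of \cite{ABLV26} from a single sample.

\subsection{Related Work}

\paragraph{Online Trading.}
The closest work is \cite{AGWZ26b}, from which we take the idea of prescribing the distribution of the trader's inventory. Their unit-capacity algorithm holds the share with probability $(1+R_t)/3$, where $R_t$ is the inventory in a fractional solution. For large capacity they center a truncated Laplace distribution near $R_t$. In our algorithms the role of $R_t$ is played by the prophet's inventory on a random sequence that is rewritten during the run. We remove the logarithm by using a different family of distributions.

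For several stocks with i.i.d.\ prices, the optimal ratio $d+1$ is due to \cite{RCV25} for matroids and to Schaller \cite{Sch26} for downward-closed families. Both \cite{CCD23} and \cite{Sch26} give sample-based rules for i.i.d.\ prices, and the latter also treats exchangeable prices. Our proof of Theorem~\ref{thm:multi}(a) borrows Schaller's use of a random covering set with some stocks deleted. Models in which buyers and sellers arrive separately are studied in \cite{ABLV25,CHWY26}.

\paragraph{Prophet Inequalities.}
Krengel and Sucheston \cite{KS87} proved an early inequality with optimal constant $3$ for betting on consecutive differences. Cristi and Oren \cite{CO24} study prophet inequalities for paths in a graph. When the trader only sells, one sample gives the optimal ratio $2$ for one item \cite{RWW20}. For $k$ items, the ratio $1+O(1/\sqrt k)$ is attainable with known distributions \cite{Ala14} and with one sample \cite{AKW14}.

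Overwriting a stored sample while preserving its distribution is the method behind the recent optimal single-sample inequality for matroids \cite{ABHM26,ABH26}. There the accepted set stays inside the optimum for the stored vector. A trader needs a different invariant, since purchases and sales must be copied with exactly the same probability.

\section{Preliminaries}\label{sec:pre}

Write $[i,j]=\{i,\dots,j\}$. The quotes $X_t=(b_t,s_t)\sim\cD_t$, for $t\in[1,T]$, are independent. We assume only that $b_t\in\mathbb R_{\ge0}\cup\{\infty\}$, $s_t\in\mathbb R$ and $\E[(s_t)_+]<\infty$. In particular, the two prices may be correlated, and $s_t>b_t$ is allowed. After seeing $X_t$, the trader buys one share for $b_t$, sells one for $s_t$, or passes. The inventory starts at $B_0$ and must stay in $[0,B]$. The model of Theorem~\ref{thm:unit} is $B_0=B=1$.

Let $\cD=\cD_1\times\dots\times\cD_T$. A \emph{single-sample} algorithm receives one independent sequence $X'\sim\cD$ in advance and knows nothing else about $\cD$. Its profit $\alg$ is its revenue minus its expenses, and $\opt$ is the largest profit attainable in hindsight. The algorithm is \emph{$\alpha$-competitive} if $\E[\opt]\le\alpha\cdot\E[\alg]$. The lower bounds that we prove hold even if an additive term independent of $T$ is allowed.

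A \emph{plan} is a feasible vector in $\{-1,0,1\}^T$ of daily changes in inventory. The \emph{prophet for a sequence $Z$} follows the lexicographically largest plan of maximum profit on $Z$. Let $y_t(Z)$ be its inventory after day $t$, and $r_t(Z)$ its signed cash flow on day $t$. Its profit is nonnegative, so $|r_t(X)|\le\sum_i(s_i)_+$. Hence the cash flows are integrable, and
\begin{equation}\label{eq:opt}
\E[\opt]=\sum_{t=1}^T\E_{Z\sim\cD}[r_t(Z)].
\end{equation}

We use two simple observations.

\begin{observation}\label{obs:reserve}
A strategy that starts with at most $B_0$ shares can be simulated online by one that starts with exactly $B_0$, with no loss of profit.
\end{observation}
\begin{proof}
Put the extra shares aside. While any remain, replace each purchase by taking one of them, which saves $b_t\ge0$. The true inventory does not increase until they are used up.
\end{proof}

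\begin{observation}\label{obs:swap}
Let $Z\sim\cD$ be independent of $X_t$, and let $Z^+$ be $Z$ with its $t$-th entry replaced by $X_t$. Then $(Z,Z^+)$ and $(Z^+,Z)$ have the same distribution. In particular, $Z^+\sim\cD$.
\end{observation}

\section{Trading Prophets with One Share}\label{sec:unit}

This section proves Theorem~\ref{thm:unit}. It costs nothing to let the holding range over any set $\cS$ of $N$ states, provided that the trader may start in any state and may always pass for free. Define the \emph{mode} of Algorithm~\ref{alg:copy} at the end of a day to be $\rest$ if it will rest tomorrow, and to be its holding otherwise. The initial mode is uniform on $\cS\cup\{\rest\}$, and in mode $\rest$ the algorithm starts with the holding $y_0(Z)$. The theorem follows from Observation~\ref{obs:reserve} and the next two lemmas, with $\cS=\{0,1\}$.

\begin{lemma}\label{lem:mode}
At the end of each day $t\in[0,T]$, the stored sequence $Z$ has distribution $\cD$, and the mode is uniform on $\cS\cup\{\rest\}$ and independent of $Z$. In mode $\rest$ the algorithm holds $y_t(Z)$.
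\end{lemma}

\begin{lemma}\label{lem:unit-profit}
Algorithm~\ref{alg:copy} satisfies $\E[\alg]=\E[\opt]/(N+1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mode}]
The last claim is immediate from the algorithm. We prove the rest by induction, the case $t=0$ being the initialization. Let $(M,Z)$ and $(\widehat M,\widehat Z)$ be the mode and stored sequence after days $t-1$ and $t$. The variables $M$, $Z$ and $X_t$ are independent. Define $Z^+$ as in Observation~\ref{obs:swap}, and fix a measurable set $A$ of sequences.

The algorithm enters mode $\rest$ exactly when it is awake and its holding matches the prophet's. Thus
\[
\Pr[\widehat M=\rest,\ \widehat Z\in A]=\sum_{x\in\cS}\Pr[M=x]\cdot\Pr[y_{t-1}(Z^+)=x,\ Z^+\in A]=\frac{\cD(A)}{N+1}.
\]
It ends the day in mode $x\in\cS$ either by resting while holding $x$, or by being awake with holding $x$ and failing to match. It keeps $Z$ in the first case and stores $Z^+$ in the second. Thus
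\[
\Pr[\widehat M=x,\ \widehat Z\in A]=\frac{\Pr[y_{t-1}(Z)=x,\ Z\in A]+\Pr[y_{t-1}(Z^+)\ne x,\ Z^+\in A]}{N+1}=\frac{\cD(A)}{N+1},
\]
because $Z$ and $Z^+$ both have distribution $\cD$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unit-profit}]
In the same notation, the algorithm copies the prophet on day $t$ exactly when $\widehat M=\rest$. In that case $\widehat Z_t=X_t$, so its cash flow is $r_t(\widehat Z)$. Otherwise its cash flow is zero. By Lemma~\ref{lem:mode}, the expected cash flow is $\E_{Z\sim\cD}[r_t(Z)]/(N+1)$. Now sum over $t$ and use \eqref{eq:opt}.
\end{proof}

\section{Trading Prophets with Many Shares}\label{sec:large}

This section proves Theorem~\ref{thm:large}. We again store a sequence $Z\sim\cD$. Whenever the prophet for $Z$ holds $y$ shares, our inventory will have a prescribed distribution $\pi_y$.

Given distributions $\pi_0,\dots,\pi_B$ on $[0,B]$, put
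\[
\phi_y(x)=\sum_{x'\le x}\bigl(\pi_y(x')-\pi_{y+1}(x')\bigr),\qquad y\in[0,B-1].
\]
This is the mass that must move from $x$ to $x+1$ to turn $\pi_y$ into $\pi_{y+1}$. Indeed, $\phi_y(-1)=\phi_y(B)=0$ and
\begin{equation}\label{eq:flow}
\pi_{y+1}(x)-\pi_y(x)=\phi_y(x-1)-\phi_y(x).
\end{equation}
We call the family a \emph{$c$-ladder} if
\begin{enumerate}[label=(L\arabic*)]
\item $\sum_x\phi_y(x)=c$ for all $y\in[0,B-1]$;
\item $0\le\phi_y(x)\le\min\{\pi_k(x),\pi_k(x+1)\}$ for all $x,y\in[0,B-1]$ and $k\in[y-1,y+2]\cap[0,B]$;
\item the mean of $\pi_{B_0}$ is at most $B_0$.
\end{enumerate}

\begin{algo}{Follow the Ladder}\label{alg:ladder}
Let $Z$ be the sequence of samples, and start with inventory $I\sim\pi_{B_0}$. On day $t$, let $Z^+$ be $Z$ with its $t$-th entry replaced by $X_t$, and let $k=y_{t-1}(Z)$.
\begin{itemize}
\item If the prophet for $Z^+$ moves from $y$ to $y+1$ today, buy with probability $\phi_y(I)/\pi_k(I)$.
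\item If it moves from $y+1$ to $y$, sell with probability $\phi_y(I-1)/\pi_k(I)$.
\end{itemize}
In every case, let $I$ be the resulting inventory, and replace $Z$ by $Z^+$ with probability
\[
\frac{\pi_{y_t(Z^+)}(I)}{\pi_{y_t(Z)}(I)+\pi_{y_t(Z^+)}(I)}.
\]
\end{algo}

We need four lemmas. The first explains the range of $k$ in (L2). The third deals with the fact that Algorithm~\ref{alg:ladder} may ask for more than $B_0$ initial shares.

\begin{lemma}\label{lem:stable}
Let $Z$ and $Z'$ agree except on day $t$. If the prophet for $Z$ moves between $y$ and $y+1$ on day $t$, in either direction, then $y_{t-1}(Z')\in[y-1,y+2]$.
\end{lemma}

\begin{lemma}\label{lem:follow}
Given a $c$-ladder, Algorithm~\ref{alg:ladder} is well defined, keeps its inventory in $[0,B]$, and has expected profit $c\cdot\E[\opt]$.
\end{lemma}

\begin{lemma}\label{lem:round}
Given a $c$-ladder, there is a single-sample algorithm that starts with at most $B_0$ shares and has expected profit $\frac{B_0}{B_0+2}\cdot c\cdot\E[\opt]$.
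\end{lemma}

\begin{lemma}\label{lem:ladder}
There is an absolute constant $c_0>0$ such that, for all $1\le B_0\le B$, there is a $c$-ladder with $c\ge\max\{c_0,\ 1-9.5/\sqrt{B_0}\}$.
\end{lemma}

By Observation~\ref{obs:reserve}, the last two lemmas give a ratio of at most $3/c_0$ for every $B_0$. For $B_0\ge100$ they give at least a fraction $1-9.5/\sqrt{B_0}-2/B_0\ge1-10/\sqrt{B_0}$ of the prophet's expected profit. This proves Theorem~\ref{thm:large}.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $a$ and $a'$ be the plans for $Z$ and $Z'$, and let $\Delta_i=y_i(Z')-y_i(Z)$. Then $\Delta_0=0$, and the steps $a_i'-a_i$ of $\Delta$ have absolute value at most $2$. For a set $J$ of days, let $\sigma_i$ be the sum of the steps on the days of $J$ up to day $i$. Call $J$ \emph{good} if $\sigma_i$ lies between $0$ and $\Delta_i$ for every $i$. The complement of a good set is good.

We claim that $a$ and $a'$ agree on every good set $J$ that omits $t$. Exchange their actions on $J$. The new inventories $y_i(Z)+\sigma_i$ and $y_i(Z')-\sigma_i$ lie between the old ones, so both new plans are feasible. Since $Z$ and $Z'$ agree on $J$, the two changes in profit sum to zero, so both new plans are optimal. The two changes in the plans also sum to zero. If they were nonzero, one plan would increase lexicographically, contrary to its choice. This proves the claim. In particular, if $a_t=a_t'$ then $[1,T]\setminus\{t\}$ is good, and so $a=a'$.

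Next we show that $|\Delta_i|\le2$ for all $i$. By symmetry, suppose for a contradiction that $\Delta_p\ge3$. Extend $\Delta$ beyond day $T$ by unit steps until it reaches zero. For $k\in\{2,3\}$, let $i_k$ be the last day $i\le p$ with $\Delta_{i-1}<k$, and let $j_k$ be the first day $j>p$ with $\Delta_j<k$. Then $i_2\le i_3\le p<j_3\le j_2$, and $\Delta\ge2$ on $[i_2,j_2-1]$.

The steps at $i_2$ and $i_3$ are each $1$ or $2$, and the step is $2$ if $i_2=i_3$. Hence some subset of $\{i_2,i_3\}$ has steps summing to $2$. Likewise, some subset of $\{j_3,j_2\}$ has steps summing to $-2$. For the union of these subsets, $\sigma$ takes values in $[0,2]$ and vanishes outside $[i_2,j_2-1]$. Dropping the days after $T$, we get a good set with $\sigma_p=2<\Delta_p$. Both this set and its complement therefore contain a day on which $a$ and $a'$ differ. One of them omits $t$, contradicting the claim.

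Finally, suppose $a_t=1$, so that $y_{t-1}(Z)=y$. If $\Delta_{t-1}=-2$, then $\Delta_t\ge-2$ forces $a_t'=1$, and hence $a=a'$, a contradiction. So $\Delta_{t-1}\in[-1,2]$, as required. If $a_t=-1$, then $y_{t-1}(Z)=y+1$, and the same argument gives $\Delta_{t-1}\in[-2,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
We show by induction that after day $t$ we have $Z\sim\cD$, and that $I\sim\pi_{y_t(Z)}$ conditionally on $Z$. This holds for $t=0$. Assume it after day $t-1$, and condition on $(Z,Z^+)$. Since $X_t$ is independent of the past, $I$ still has distribution $\pi_k$.

By (L2) and Lemma~\ref{lem:stable}, applied to the prophet for $Z^+$, the trading probabilities lie between $0$ and $1$. There is no purchase at $I=B$ and no sale at $I=0$. By (L1), a trade of the prophet for $Z^+$ is copied with probability exactly $c$. So the conditional expected cash flow is $c\cdot r_t(Z^+)$. Given the invariant, Observation~\ref{obs:swap} and \eqref{eq:opt} now yield the claimed profit.

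It remains to restore the invariant. By \eqref{eq:flow}, whether the prophet buys, sells or passes, the new inventory has conditional distribution
\[
\nu_{Z,Z^+}=\pi_{y_{t-1}(Z)}+\pi_{y_t(Z^+)}-\pi_{y_{t-1}(Z^+)}.
\]
The terms for day $t-1$ cancel when we symmetrize:
\begin{equation}\label{eq:sym}
\nu_{Z,Z^+}+\nu_{Z^+,Z}=\pi_{y_t(Z)}+\pi_{y_t(Z^+)}.
\end{equation}
Both terms on the left are nonnegative, so the denominator in the last step of the algorithm is almost surely positive. Let $\widehat Z$ be the new stored sequence. For any $x$ and any bounded measurable $\psi$,
\[
\E\bigl[\psi(\widehat Z)\mathbf 1_{\{I=x\}}\bigr]
=\E\left[\nu_{Z,Z^+}(x)\cdot\frac{\psi(Z)\pi_{y_t(Z)}(x)+\psi(Z^+)\pi_{y_t(Z^+)}(x)}{\pi_{y_t(Z)}(x)+\pi_{y_t(Z^+)}(x)}\right],
\]
where $0/0=0$. The fraction is symmetric in $Z$ and $Z^+$. By Observation~\ref{obs:swap} and \eqref{eq:sym}, we may replace $\nu_{Z,Z^+}(x)$ by half of the denominator. The right side becomes $\E[\psi(Z)\pi_{y_t(Z)}(x)]$, which proves the invariant.
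\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Simulate $B$ copies of Algorithm~\ref{alg:ladder} on the same samples and quotes. Draw $U$ uniformly from $(0,1)$, and start copy $j$ at the $(j-U)/B$ quantile of $\pi_{B_0}$. A uniformly chosen copy starts with distribution $\pi_{B_0}$, so the average profit of the copies has expectation $c\cdot\E[\opt]$. Let $\bar I_t$ be their average inventory. The quantiles for two values of $U$ interlace, so any two possible values of $\bar I_0$ differ by at most $1$. By (L3), we always have $\bar I_0\le B_0+1$.

Put $\gamma=B_0/(B_0+2)$ and $m_t=\gamma(1+\bar I_t)$. Let $p_t^+$ and $p_t^-$ be $\gamma$ times the fractions of copies that buy and sell on day $t$. Then $m_0\le B_0$, $m_t=m_{t-1}+p_t^+-p_t^-$ and $p_t^++p_t^-\le1$. The fraction that sell is at most $\min\{1,\bar I_{t-1}\}$, and the fraction that buy is at most $\min\{1,B-\bar I_{t-1}\}$. Since $\gamma(B+2)\le B$, this gives
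\begin{equation}\label{eq:margin}
2p_t^-\le m_{t-1}\le B-2p_t^+.
\end{equation}

Condition on the quotes and the whole simulation. The real trader starts with an inventory $R\in\{\lfloor m_0\rfloor,\lceil m_0\rceil\}$ of mean $m_0$. On day $t$, if it holds $r$ shares, it draws $V$ uniformly between $\Pr[R<r]$ and $\Pr[R\le r]$. It buys if $V<p_t^+$ and sells if $V>1-p_t^-$. This is an online rule, since the distribution of $R$ is determined by $m_0$ and the earlier values $p_i^\pm$. The variable $V$ is uniform on $(0,1)$. So the trader buys and sells with probabilities $p_t^+$ and $p_t^-$, has mean inventory $m_t$, and earns in expectation $\gamma$ times the average profit of the copies.

For feasibility, we claim that any two possible values of $R$ differ by at most $2$. The old inventory is nondecreasing in $V$, and the day's change is nonincreasing in $V$. Each varies by at most $2$, so their sum does too, and the claim follows by induction. Hence, if $R=0$ is possible before day $t$, then $\Pr[R>0]\ge m_{t-1}/2\ge p_t^-$ by \eqref{eq:margin}, and the trader never sells at $R=0$. Symmetrically, it never buys at $R=B$.
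\end{proof}

\subsection{Constructing the Ladder}

We take $\pi_y$ to be the distribution at time $y$ of a conditioned random walk. Exchangeability of the steps will give (L1). The step distribution is chosen to give (L2).

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Let
\[
f(z)=\frac{2}{1+\sqrt{5-4z}}=\sum_{k\ge0}q_kz^k.
\]
The series $\sqrt5-\sqrt{5-4z}$ has positive coefficients in all degrees $k\ge1$, so all $q_k$ are positive. As $f(1)=1$, they form the distribution of a random variable $\xi$. Let $S_j$ be a sum of $j$ independent copies of $\xi$. Direct substitution gives $(1-f(z))/(1-z)=f(z)^2$, that is,
\begin{equation}\label{eq:tail}
\Pr[\xi>k]=\Pr[S_2=k]\qquad\text{for all }k\ge0.
\end{equation}
Summing \eqref{eq:tail} with weights $1$ and $k$ gives $\E[\xi]=1$ and $\E[\xi(\xi-1)/2]=2$. Hence $\E[\xi^2]=5$.

Fix $\delta\in(0,1)$, and let $\theta=1-\delta$ and $w(x)=\theta^x\mathbf 1_{\{x\le B\}}$ for $x\ge0$. Choose integers $0\le W_0\le\dots\le W_B$ with probability
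\[
\frac1\Gamma\cdot w(W_B)\prod_{y=1}^Bq_{W_y-W_{y-1}},
\]
where $\Gamma$ is the normalizing constant. Let $\pi_y$ be the distribution of $W_y$. Then $\phi_y(x)=\Pr[W_y\le x<W_{y+1}]\ge0$. The increments of $W$ are exchangeable, so (L1) holds with $c=\E[W_B-W_0]/B$.

\emph{Property (L2).} Put $g_y(x)=\Pr[S_y\le x]$ for $y\ge0$, and $h_y(x)=\E[w(x+S_{B-y})]$ for $y\le B$. The function $g$ is nondecreasing in $x$ and nonincreasing in $y$, and the opposite holds for $h$. Summing over paths,
\[
\Gamma\pi_y(x)=g_y(x)h_y(x),\qquad
\Gamma\phi_y(x)=\sum_{i,j\ge0}g_y(x-i)\,q_{i+j+1}\,h_{y+1}(x+1+j).
\]
In the double sum, bound the last factor by $h_{y+1}(x+1)$ and sum over $j$ using \eqref{eq:tail}. Alternatively, bound the first factor by $g_y(x)$ and sum over $i$. The two results are
\[
\Gamma\phi_y(x)\le g_{y+2}(x)\,h_{y+1}(x+1),\qquad
\Gamma\phi_y(x)\le g_y(x)\,h_{y-1}(x+1).
\]
Use the first for $k\in\{y+1,y+2\}$ and the second for $k\in\{y-1,y\}$. By monotonicity,
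\[
\Gamma\phi_y(x)\le g_k(x)h_k(x+1)\le\Gamma\min\{\pi_k(x),\pi_k(x+1)\}.
\]

\emph{Property (L3) and the value of $c$.} Take independent variables $\eta_0,\dots,\eta_B$ with $\Pr[\eta_0=k]=\delta\theta^k$ and $\Pr[\eta_i=k]=q_k\theta^k/f(\theta)$ for $i\ge1$. Then $W$ is distributed as their sequence of partial sums, conditioned on the event $A=\{\eta_0+\dots+\eta_B\le B\}$.

The variable $\eta_0$ has mean $\theta/\delta$ and variance $\theta/\delta^2$. Reweighting by a nonincreasing function cannot raise the mean of a nondecreasing one, so $\operatorname{Var}(\eta_1)\le\E[\eta_1^2]\le\E[\xi^2]=5$. The mean of $\eta_1$ is
\[
\mu=\frac{\theta f'(\theta)}{f(\theta)}=\frac{2(1-\delta)}{1+4\delta+\sqrt{1+4\delta}},
\qquad\text{so}\qquad 1-4\delta\le\mu\le\frac{1-\delta}{1+2\delta}.
\]
The probability of $A$ given $\eta_0+\dots+\eta_{B_0}$ is nonincreasing in that sum. The same reweighting fact therefore gives
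\begin{equation}\label{eq:mean}
\E[W_{B_0}]\le\theta/\delta+\mu B_0.
\end{equation}

For $B_0\ge16$, take $\delta=1/\sqrt{B_0}\le1/4$. Then $\mu\le1-2\delta$, and \eqref{eq:mean} gives (L3). The sum $\eta_0+\dots+\eta_B$ has mean at most $B-\delta B\le B-\sqrt B$ and variance at most $6B$. By Cantelli's inequality, $\Pr[A]\ge1/7$. Applying Cauchy--Schwarz to the covariance of $\eta_1+\dots+\eta_B$ and $\mathbf 1_A$, we get
\[
cB=\E[\eta_1+\dots+\eta_B\mid A]\ge\mu B-\sqrt{5B}\cdot\sqrt{\frac{1-\Pr[A]}{\Pr[A]}}\ge(1-4\delta)B-\sqrt{30B}.
\]
Hence $c\ge1-9.5/\sqrt{B_0}$. For $B_0<16$ this bound is vacuous.

For any $B_0\ge1$ we may instead take $\delta=2/3$. Then $\E[\eta_0]=1/2$ and $\mu\le1/7$, so \eqref{eq:mean} again gives (L3). By Markov's inequality, $\eta_0+\dots+\eta_{B-1}\le B-1$ with probability at least $1/2$. Therefore $c=\E[\eta_B\mid A]\ge\Pr[\eta_B=1]/2$, which is a positive absolute constant $c_0$.
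\end{proof}

\section{Trading Prophets with Many Stocks}\label{sec:multi}

This section proves Theorem~\ref{thm:multi}. There are $n$ stocks, and the trader holds one share of each stock in a set $S\in\cF$. The family $\cF$ is downward closed and contains all singletons. Each day brings a quote for every stock. Different days are independent, but quotes on the same day may be correlated. The trader may move from $S$ to any $S'\in\cF$ by selling $S\setminus S'$ and buying $S'\setminus S$. Both the trader and the prophet choose their initial set for free.

We identify sets with indicator vectors, and write $H(v)=\max_{S\in\cF}\ip{S}{v}$. Normalizing an optimal cover and deleting stocks at random gives a random set $C\in\cF$ with $\Pr[j\in C]=1/d$ for every stock $j$.

The upper bound in part (b) is now immediate. Draw $C$ and run Algorithm~\ref{alg:copy} on each of its stocks. If $\opt_j$ is the optimum for stock $j$ alone, then $\opt\le\sum_j\opt_j$, while $\E[\alg]\ge\sum_j\E[\opt_j]/(3d)$. The matching lower bound is in Appendix~\ref{sec:barrier}.

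For part (a), let $X_t\in\mathbb R^n_{\ge0}$ be the price vector, $\mu_t$ its mean and $X_t'$ its sample. Set $X_0=X_{T+1}=X_{T+1}'=0$. A trader who holds $P_t$ after day $t$ earns $\sum_{t=0}^T\ip{P_t}{X_{t+1}-X_t}$. Let $S^*(v)$ attain $H(v)$, with ties broken in a fixed order that begins with $\emptyset$, and define
\[
u_t=S^*(X_{t+1}-X_t),\qquad u_t'=S^*(X_{t+1}'-X_t),\qquad u_{-1}=u_{-1}'=\emptyset.
\]
It is optimal for the prophet to hold $u_t$ after day $t$. Note that $u_T=u_T'=\emptyset$, and that on day $t$ the trader knows $u_t'$, $u_{t-1}'$ and $u_{t-1}$.

\begin{lemma}\label{lem:three}
Let $G_1$, $G_2$ and $G_3$ be the expected profits of the strategies $P_t=u_t'$, $P_t=u_{t-1}'$ and $P_t=C\setminus u_{t-1}$. Then $G_1+G_2+d\cdot G_3=\E[\opt]$. If $\mu_1=\dots=\mu_T$, then $G_2\le0$.
\end{lemma}

Choosing among the three strategies with probabilities proportional to $(1,1,d)$ gives the ratio $d+2$. For equal means, the weights $(1,0,d)$ give $d+1$.

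\begin{proof}[Proof of Lemma~\ref{lem:three}]
The pair $(u_t',X_t)$ has the same distribution as $(u_t,X_t)$, and is independent of $(X_{t+1},X_{t+2})$. Hence
\[
G_1=\sum_{t=0}^{T-1}\E\ip{u_t}{\mu_{t+1}-X_t},\qquad
G_2=\sum_{t=0}^{T-1}\E\ip{u_t}{\mu_{t+2}-\mu_{t+1}}.
\]
Averaged over $C$, the third strategy holds $(\mathbf 1-u_{t-1})/d$. The contribution of $\mathbf 1$ telescopes to zero, and $u_t$ is independent of $X_{t+2}$. Hence
\[
d\cdot G_3=\sum_{t=0}^{T-1}\E\ip{u_t}{X_{t+1}-\mu_{t+2}}.
\]
The three sums add up to $\sum_t\E\ip{u_t}{X_{t+1}-X_t}=\E[\opt]$. For equal means, $G_2=-\E\ip{u_{T-1}}{\mu_T}\le0$.
\end{proof}

\subsection{A Tight Lower Bound}

The next proposition completes part (a). Its first instance combines the rare rises and falls of \cite{ABLV26} with the dual weights of \cite{Sch26}. Its second instance is the one in \cite{Sch26}, which builds on \cite{RCV25}.

\begin{proposition}
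For every $\cF$, no online algorithm has ratio below $d+2$, even with known distributions and no transaction costs. For i.i.d.\ prices, none has ratio below $d+1$.
\end{proposition}

\begin{proof}
Since $X_{t+1}$ is independent of $P_t$, an online algorithm earns at most $\E[H(\mu_{t+1}-X_t)]$ in expectation between days $t$ and $t+1$. The prophet earns $\E[H(X_{t+1}-X_t)]$. By linear programming duality, there is a vector $w\ge0$ with $H(w)=1$ and $\sum_jw_j=d$. Fix $0<\epsilon<1/(n+1)$, put $v=w/\epsilon$, and let $e_j$ be the $j$-th unit vector. Repeat the following four days independently.
\begin{enumerate}
\item The price vector is $v$.
\item It is $w$ with probability $\epsilon$, and $v+w$ otherwise.
\item It is $v+w$.
\item It is $v+v_je_j$ with probability $\epsilon$ for each $j$, and $v$ otherwise.
\end{enumerate}
The means are $v$, $v$, $v+w$ and $v+w$. On the four transitions of a cycle, the algorithm earns at most $0$, $1$, $0$ and $0$. The prophet earns at least $1-\epsilon$, $1$, $(1-\epsilon)d$ and $0$. The initial capital adds at most $1/\epsilon$, once. Letting the number of cycles grow, and then $\epsilon\to0$, gives the ratio $d+2$.

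For the second claim, let each price vector be $0$ with probability $\epsilon$, $v+v_je_j$ with probability $\epsilon$ for each $j$, and $v$ otherwise. The mean is $v$, so the algorithm earns at most $1$ per day. The prophet earns at least $(1-(n+1)\epsilon)(d+1)$ per day, from the moves $0\to v$ and $v\to v+v_je_j$.
\end{proof}

\section{Conclusion}

One sample per day is enough for the optimal ratio $3$ with one share and arbitrary transaction costs. It also gives the optimal rate $1+\Theta(1/\sqrt{B_0})$ with $B_0$ shares, and the optimal ratios $d+2$ and $3d$ for portfolios.

Two questions remain. We have not determined the best constant in Theorem~\ref{thm:large}. Also, the families that force the ratio $3d$ for $d>1$ are not matroids, and for a general matroid with arbitrary quotes we only know that the ratio lies between $d+2$ and $3d$. The lower end is correct for rank one: there $d=n$, and Lemma~\ref{lem:unit-profit} applies with $N=n+1$.

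\appendix
\section{A Barrier for Many Stocks with Transaction Costs}\label{sec:barrier}

Here we prove the lower bound in Theorem~\ref{thm:multi}(b). With an additive cost $\tau$, a stock of price $X$ is bought for $X+\tau$ and sold for $X-\tau$. The idea is that an online trader who invests heavily in a sector is left with a stock that it cannot afford to sell. The prophet knows which stocks to avoid.

\begin{proposition}
Let $d\ge1$ be rational, and let $\alpha<3d$. For any fixed positive additive cost, there is a downward-closed family with fractional covering number $d$ for which no online algorithm is $\alpha$-competitive, even with known distributions.
\end{proposition}

\begin{proof}
Write $d=k/\ell$. Take $k$ sectors of $m$ stocks each, so that $n=km$, and let $\cF$ consist of the sets that meet at most $\ell$ sectors. The uniform cover by unions of $\ell$ sectors has weight $k/\ell$. It is optimal because feasible sets have at most $\ell m$ stocks.

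Fix $\epsilon\in(0,1)$ and put $K=\max\{n,1/\epsilon\}$. We use a cost $\tau>Kn(3k+2)$ and a base price $L=3\tau$. Rescaling the instance then gives any desired cost. A stock is \emph{offered at $v$} if its price is $v-\tau$, \emph{wanted at $v$} if its price is $v+\tau$, and \emph{idle} if its price is $L$. The instance repeats a cycle of $3k+2$ days, in which stocks are idle unless stated otherwise. First, each sector in turn gets three days.
\begin{enumerate}[label=(\alph*)]
\item All its stocks are offered at $L$.
\item Each of its stocks is independently offered at $L+1-1/\epsilon$ with probability $\epsilon$.
\item Each of its stocks is independently wanted at $L+1$ with probability $1-\epsilon$.
\end{enumerate}
On the next day all $n$ stocks are offered at $L+1$. On the last day one uniformly random stock is wanted at $L+n$.

The prophet can start empty and buy exactly those stocks that will be wanted on day (c), on day (b) if they are offered then, and on day (a) otherwise. It earns another $n-1$ on the last two days. Its expected profit per cycle is therefore at least
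\[
(1-\epsilon)(2-\epsilon)n+n-1\ge(3-3\epsilon)km-1.
\]

For an online trader, value each stock held at $L$, and define the \emph{gain} of a cycle as the change in cash plus the change in the value of the portfolio. The total profit is at most $nL$ plus the sum of the gains. We bound the expected gain of one cycle from an arbitrary starting portfolio.

Call a trade \emph{regular} if it buys an offered stock or sells a wanted one. A regular trade gains at most $K$, and any other trade loses at least $\tau$. A cycle has at most $n(3k+2)$ trades. So its gain only increases if the trader stops just before the first day with an irregular trade. We may thus assume that all trades are regular.

To compute the gain, raise the value of each stock to $L+1$ at the start of the cycle, and lower it back to $L$ on the last day. Trades at $L+1$ then contribute nothing. On the last day each stock held loses $1$, and can gain $n$ with probability $1/n$, so that day contributes at most zero in expectation. What remains is $\sum_{i=1}^kG_i$, where $G_i=a_i+a_i'/\epsilon$. Here $a_i$ is the number of stocks of sector $i$ held after its day (a), and $a_i'$ is the number bought on its day (b).

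Given the past, the number of the other $m-a_i$ stocks that are offered on day (b) is binomial with success probability $\epsilon$. Hence $G_i\le m+\zeta_i$ for a random variable $\zeta_i$ with $\E[\zeta_i^2]\le m/\epsilon$. Call sector $i$ \emph{heavy} if $a_i+a_i'\ge\sqrt m$. If it is not heavy, then $G_i\le\sqrt m/\epsilon$. If it is heavy, then with conditional probability at least $1-(1-\epsilon)^{\sqrt m}$ one of the stocks held is not wanted on day (c). That stock stays in the portfolio until the last day. By feasibility, this happens in at most $\ell$ sectors, so the expected number of heavy sectors is at most $\ell/(1-(1-\epsilon)^{\sqrt m})$. Therefore
\[
\E\Bigl[\sum_{i=1}^kG_i\Bigr]\le\frac{\ell m}{1-(1-\epsilon)^{\sqrt m}}+k\sqrt{\frac m\epsilon}+\frac{k\sqrt m}{\epsilon}=(\ell+o(1))\,m\qquad\text{as }m\to\infty.
\]
Choosing $\epsilon$ small, then $m$ large, and finally the number of cycles large makes the ratio exceed $\alpha$.
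\end{proof}

\end{document}
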